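# Exact constants for the increments of the principal value of Brownian local time

Claude

*Autonomous unpublished manuscript*

**Summary.** Let $Y(t)=\int_0^t ds/W(s)$ be the principal value of Brownian local time. We find the exact liminf law of the largest increments of $Y$ for every window length $a_T$ such that $a_T$ and $T/a_T$ are non-decreasing. We also complete the liminf and limsup laws of the smallest increments. This closes both gaps in the theorems of Csáki and Hu and evaluates their unknown constants. The proofs start from an explicit formula for the law of $\sup|Y|$. In particular, the constant in Chung's law for $Y$ is $\pi/\sqrt8$.

## 1. Introduction

Let $W$ be a real Brownian motion with $W(0)=0$, and put
$$Y(t):=\lim_{\varepsilon\to0}\int_0^t \mathbf 1_{\{|W(s)|\ge\varepsilon\}}\frac{ds}{W(s)} .$$
This process, studied in depth by Biane and Yor [1], is continuous, has Brownian scaling, and is monotone during each excursion of $W$. We consider
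$$D(t,a):=\sup_{0\le s\le a}|Y(t+s)-Y(t)|,$$
$$I(T,a):=\sup_{0\le t\le T-a}D(t,a),\qquad J(T,a):=\inf_{0\le t\le T-a}D(t,a).$$
The window length always satisfies
$$0<a_T\le T,\qquad a_T\ \text{and}\ T/a_T\ \text{are non-decreasing}.\tag{1.1}$$
We write $\rho:=\lim a_T/T$ and $b:=1/\rho-1\in[0,\infty]$.

The iterated logarithm law for $Y$ is due to Hu and Shi [11]. Its functional form is the following.

**Theorem A** (Csáki, Földes and Shi [6]). *Almost surely, the functions $x\mapsto Y(xT)/\sqrt{8T\log\log T}$, $T\ge3$, are relatively compact in $C[0,1]$. Their limit set $\mathcal S$ consists of the absolutely continuous $f$ with $f(0)=0$ and $\int_0^1f'^2\le1$.*

**Theorem B** (Hu [10]). *For some $K_1\in(0,\infty)$, $\ \liminf_{T\to\infty}\sqrt{\log\log T/T}\,D(0,T)=K_1$ a.s.*

Csáki, Csörgő, Földes and Shi [5] proved that $I(T,a_T)\sim2\sqrt{a_T\log(T/a_T)}$ a.s. when $\log(T/a_T)/\log\log T\to\infty$. Csáki and Hu found the exact limsup of $I(T,a_T)$ under (1.1), and also obtained the next result.

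**Theorem C** (Csáki and Hu [7]). *There are constants $K_2,\dots,K_5\in(0,\infty)$, depending on $(a_T)$, such that almost surely:*

- $\liminf\sqrt{\log\log T/a_T}\;I(T,a_T)=K_2$ *if $a_T>T(\log T)^{-\alpha}$ for some $\alpha<2$;*
- $\liminf I(T,a_T)/\sqrt{a_T\log(T/a_T)}=K_3$ *if $a_T\le T(\log T)^{-\alpha}$ for some $\alpha>2$;*
- $\liminf a_T^{-1}\sqrt{T\log\log T}\;J(T,a_T)=K_4$, *and $K_4=1/\sqrt2$ if $\rho=0$;*
- $\limsup a_T^{-1}\sqrt{T/\log\log T}\;J(T,a_T)=K_5$ *if $a_T(\log\log T)^2/T\to0$.*

The values of the constants, and the window lengths not covered, were left open in [7]. We treat all windows satisfying (1.1). Define
$$U(T):=\int_1^T\frac{\sqrt{a_t}}{t^{3/2}}\,dt,\qquad V(T):=\int_T^\infty\frac{\sqrt{a_t}}{t^{3/2}}\,dt .$$
For $0<r<1$ let $\omega_r:=\pi/(4-2r)$, and let $\mu_r$ be the unique root in $(0,\pi/r)$ of
$$\mu\cot(\mu r)+\omega_r\cot(\omega_r(1-r))=0.\tag{1.2}$$
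Put
$$\kappa_1(b):=\min\Big\{\frac{\pi^2}2,\ \inf_{0<r<1}2\big(b\mu_r^2+(1-b)\omega_r^2\big)\Big\},\qquad 0\le b\le 1,$$
and $\kappa_1(b):=\pi^2/2$ for $1<b\le\infty$.

**Theorem 1.1.** *Assume* (1.1).

(i) *If $U(\infty)=\infty$, then*
$$\liminf_{T\to\infty}\sqrt{\frac{\log U(T)}{a_T}}\;I(T,a_T)=\sqrt{\kappa_1(b)}\qquad\text{a.s.}$$
*The right side equals $\pi/\sqrt2$ whenever $\rho\le5/6$, and $\pi/\sqrt8$ when $a_T=T$.*

(ii) *If $U(\infty)<\infty$, then*
$$\liminf_{T\to\infty}\frac{I(T,a_T)}{\sqrt{a_T\log(1/V(T))}}=\sqrt8\qquad\text{a.s.}$$

For the smallest increments we need
$$\kappa_2(b):=\min\Big\{\frac{\pi^2}8,\ \sup_{0<\omega<\pi/2}2\omega^2(1-b\tan^2\omega)\Big\}.$$
With $\mathbb P_x$ denoting the law of Brownian motion started at $x$, we also put
$$\Lambda(z):=-\lim_{t\to\infty}\frac1t\log\sup_x\mathbb P_x(J(t,1)\ge z),\qquad \Psi(\gamma):=\inf\{z:\Lambda(z)>\gamma\}.$$

**Theorem 1.2.** *Assume* (1.1).

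(i) *If $\rho>0$, then $K_4=\sqrt{\kappa_2(b)/\rho}$.*

(iia) *The function $\Psi$ is positive and continuous on $(0,\infty)$, with*
$$\Psi(\gamma)\sim\sqrt{8\gamma}/\pi\quad(\gamma\to0),\qquad\Psi(\gamma)\sim\sqrt{8\gamma}\quad(\gamma\to\infty).\tag{1.3}$$
*If $\rho=0$ and $\gamma_T:=a_T\log\log T/T$, then*
$$\limsup_{T\to\infty}\frac{J(T,a_T)}{\sqrt{a_T}\,\Psi(\gamma_T)}=1\qquad\text{a.s.}$$

(iib) *If $\rho>0$ and $j:=\lfloor1/\rho\rfloor$, then*
$$\limsup_{T\to\infty}\frac{J(T,a_T)}{\sqrt{8T\log\log T}}=\sqrt{\frac{(2j+1)\rho-1}{j(j+1)}}\qquad\text{a.s.}$$

Both theorems rest on the solution of the two-sided exit problem for $Y$. Here is its symmetric case.

**Theorem 1.3.** *Let $S$ be exponential with rate $\theta^2/2$ and independent of $W$. For $\theta,z>0$,*
$$\mathbb P\Big(\sup_{0\le s\le S}|Y(s)|<z\Big)=\frac2\pi\arcsin\Big(\tanh^2\frac{\theta z}2\Big).$$

**Remark 1.** Theorem 1.1 gives $K_1=\pi/\sqrt8$. For $a_T=T(\log T)^{-\alpha}$ it gives
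$$K_2=\frac{\pi}{\sqrt{2-\alpha}}\quad(0<\alpha<2),\qquad K_3=2\sqrt{\frac{\alpha-2}\alpha}\quad(\alpha>2).$$
So the lower bound for $K_3$ found in [7] is sharp. At $\alpha=2$ a third logarithm appears:
$$\liminf_{T\to\infty}\sqrt{\log\log\log T/a_T}\;I(T,a_T)=\pi/\sqrt2\qquad\text{a.s.}$$

**Remark 2.** By (1.3), $K_5=\sqrt8/\pi$, and this holds as soon as $\gamma_T\to0$. If $\gamma_T\to\infty$ and $\rho=0$, the same limsup is $\sqrt8$. Between these two regimes the constant is characterized by $\Psi$, for which we have no closed formula.

**Remark 3.** Formula (1.15) in the arXiv version of [7] has $\rho$ on the right side of (iib). The two values agree only when $1/\rho$ is an integer; the argument there counts a leftover interval shorter than $\rho T$ as a window. The constant in (iib) is the one Csáki and Révész [8] found for Brownian increments.

Section 2 lists known facts, and Section 3 solves the exit problem. Section 4 contains the probability estimates. Theorem 1.1 is proved in Section 5, and Theorem 1.2 in Sections 6 and 7. The letter $c$ denotes positive constants that may change from line to line and may depend on fixed parameters.

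## 2. Facts

Let $L$ be the local time of $W$ at zero and $\tau$ its inverse. Let $\nu$ be Itô's measure and $\nu_+$ its restriction to positive excursions. Denoting the lifetime by $\zeta$, we have $\nu(\zeta>t)=\sqrt{2/(\pi t)}$. For an excursion $\mathbf e$ put
$$h_t:=\int_0^{t\wedge\zeta}\frac{ds}{|\mathbf e(s)|},\qquad h:=h_\zeta .$$
Define $X$ by $X(h_t)=|\mathbf e(t)|$, with $X=0$ after $h$. Thus $\int_0^{h_t}X=t$ for $t\le\zeta$.

**Fact 2.1** ([1]; see also [15]). *The process $C(\ell):=Y(\tau_\ell)$ is a symmetric Cauchy process with Lévy measure $dy/y^2$, and its jumps are the values $\pm h$. Under $\nu_+$, given $h=y$, $X$ has the law of $|\beta|^2/4$, where $\beta$ is a four-dimensional Brownian bridge of length $y$. In particular,*
$$\nu_+\big(e^{-\theta^2\zeta/2};\,h\in dy\big)=\frac{\theta^2\,dy}{4\sinh^2(\theta y/2)}.\tag{2.1}$$

**Fact 2.2** ([15], [16, Ch. XI]). *Under $\mathbb P_x$, define $X$ in the same way from the path stopped at its first zero. Then $4X$ is a squared Bessel process of dimension $0$. For $0<\omega<\pi/2$,*
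$$\mathbb E_x\,e^{2\omega^2\int_0^1X}=e^{2|x|\omega\tan\omega},\qquad \mathbb E_x\big[e^{2\omega^2\int_0^1X};X(1)=0\big]=e^{-2|x|\omega\cot\omega}.\tag{2.2}$$
*For $\theta,y>0$,*
$$\nu_+\big(1-e^{-\frac{\theta^2}2\int_0^yX}\big)=\tfrac\theta2\tanh(\theta y/2).\tag{2.3}$$

**Fact 2.3** ([3]). *A symmetric Cauchy process started at $u\in(-p,p)$ has exit density $\frac1\pi\sqrt{\frac{p^2-u^2}{v^2-p^2}}\,\frac1{|v-u|}$ on $\{|v|>p\}$. Hence, for $R>p$, it exits into $\{|v|>R\}$ with probability*
$$F_R(u):=\frac2\pi\arctan\sqrt{\frac{p^2-u^2}{R^2-p^2}} .$$
*Extended by $\mathbf 1_{\{|u|>R\}}$ outside $(-p,p)$, this function satisfies*
$$\mathrm{p.v.}\!\int\frac{F_R(u')-F_R(u)}{(u'-u)^2}\,du'=0,\qquad |u|<p .$$

**Fact 2.4** ([1], [5, Lemma 2.8]). *For $\delta>0$ and $t,z\ge1$, we have $\mathbb P(Y(1)>z)\ge c\,e^{-(1+\delta)z^2/8}$ and*
$$\mathbb P(I(t,1)>z)\le c\Big(\sqrt t\,e^{-z^2/(8(1+\delta))}+t\,e^{-z^2/(2(1+\delta))}\Big).$$

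**Fact 2.5** (classical; see [9]). *We have $\sup_x\mathbb P_x(\sup_{[0,t]}|W|\le1)\le\frac4\pi e^{-\pi^2t/8}$. For $t\ge1$ and $|x|\le1/2$,*
$$\mathbb P_x\Big(\sup_{[0,t]}|W|<1,\ W(t)\in[\tfrac14,\tfrac12]\Big)\ge c\,e^{-\pi^2t/8}.$$
*For $a\le t$, the probability that $W$ oscillates by more than $v$ on some interval of length $a$ in $[0,t]$ is at most $c(t/a)e^{-v^2/(3a)}$.*

The next fact is immediate from the Poisson structure of the excursions.

**Fact 2.6.** *Fix $j$ and $\varepsilon>0$, and let $\Gamma_1,\dots,\Gamma_j\subset\{\zeta>1\}$. With probability at least $c\prod\nu(\Gamma_i)$, the first $j$ excursions longer than $1$ belong to $\Gamma_1,\dots,\Gamma_j$ respectively, and each stretch preceding one of them has duration and $Y$-oscillation less than $\varepsilon$.*

As in [7], we shall restart $W$ along a sparse sequence of zeros. Let $t_k:=k^{8k}$ and $d_0:=0$, and let $d_k$ be the first zero after $d_{k-1}+t_k$. A superscript $(k)$ refers to the Brownian motion $W(d_{k-1}+\cdot)$ on $[0,t_k]$. These pieces are independent.

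**Fact 2.7.** *Almost surely, $d_{k-1}=O(k^{-5}t_k)$ and $\sup_{[0,d_{k-1}]}(|W|+|Y|)=O(k^{-2}\sqrt{t_k})$.*

Indeed, $\mathbb P(d_k-d_{k-1}>k^3t_k)\le ck^{-3/2}$ and $t_k\ge k^8t_{k-1}$. Now apply the Borel–Cantelli lemma and the iterated logarithm laws.

## 3. Exit times and proof of Theorem 1.3

For $|y|<z$, let $H$ be the exit time of $y+Y$ from $(-z,z)$. Theorem 1.3 is the case $y=0$ of (3.1) below. The change of variable in the proof is a form of the Lamperti representation of a Cauchy process killed on leaving a half-line; see [4].

**Lemma 3.1.** *With $p=\tanh(\theta z/2)$ and $u=\tanh(\theta y/2)$,*
$$\mathbb P(H>S)=\frac2\pi\arctan\sqrt{\frac{p^2(p^2-u^2)}{1-p^4}},\tag{3.1}$$
$$\theta\,\mathbb E\int_0^He^{-\theta^2t/2}\,dL(t)=\frac2\pi\arctan\sqrt{\frac{p^2-u^2}{1-p^2}}.\tag{3.2}$$

**Proof.** Regard $S$ as the first point of an independent Poisson process. Let $Z$ be the process $y+C$, killed at the local time of the excursion containing $S$. The killing rate is $\nu(1-e^{-\theta^2\zeta/2})=\theta$. By (2.1), $Z$ is a killed symmetric Lévy process with generator
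$$\mathcal Af(y)=\mathrm{p.v.}\!\int\frac{\theta^2\,(f(y')-f(y))}{4\sinh^2(\theta(y'-y)/2)}\,dy'-\theta f(y).$$
Let $Gg(y)$ be the expected integral of $g(Z)$ until $Z$ is killed or leaves $(-z,z)$. For $R\ge1$ put
$$g_R(y):=\theta R\,\frac{1-u^2}{R^2-u^2}.$$

Since $Y$ is monotone during excursions, the left side of (3.2) is $Gg_1(y)$. Next, $H>S$ means that, before $Z$ exits, an excursion begins in which a Poisson point occurs before $y+Y$ reaches the boundary. By (2.3), at position $y$ such excursions have rate
$$\frac\theta2\Big(\tanh\frac{\theta(z-y)}2+\tanh\frac{\theta(z+y)}2\Big)=g_{1/p}(y).$$
By the compensation formula, the left side of (3.1) is $Gg_{1/p}(y)$. It remains to prove that $Gg_R(y)=F_R(u)$.

Put $f(y):=F_R(\tanh(\theta y/2))$ and $u'=\tanh(\theta y'/2)$. We have
$$\frac{\theta^2\,dy'}{4\sinh^2(\theta(y'-y)/2)}=\frac\theta2(1-u^2)\frac{du'}{(u'-u)^2},\qquad \frac\theta2(1-u^2)\int_{|u'|>R}\frac{du'}{(u'-u)^2}=g_R(y).$$
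Symmetric cutoffs of radius $\varepsilon$ in the two variables differ by $O(\varepsilon^2)$, so principal values are preserved. Multiply the equation in Fact 2.3 by $\frac\theta2(1-u^2)$ and split the integral at $|u'|=1$. This gives $\mathcal Af=-g_R$ on $(-z,z)$.

The function $f$ is continuous, smooth in $(-z,z)$, and zero outside. Apply Dynkin's formula on $(-z',z')$ and let $z'\uparrow z$. We get $f=Gg_R$. ∎

Let $\sigma_z$ be the first zero of $W$ at which $|Y|\ge z$. By symmetry, the sign of $Y(\sigma_z)$ is uniform and independent of $\sigma_z$. If it is positive, then $Y(\sigma_z)=\max_{[0,\sigma_z]}Y$.

**Lemma 3.2.**

(a) $\mathbb P(H>t)\le2\exp(-\pi^2t/(8z^2))$.

(b) $\mathbb E\int_0^He^{\lambda t}\,dL(t)<\infty$ *for* $\lambda<\pi^2/(2z^2)$.

(c) $\log\mathbb P(\sigma_z\le t)\sim-z^2/(8t)$ *as* $z^2/t\to\infty$.

**Proof.** The Laplace transform of a positive measure is singular at its abscissa of convergence [17, Ch. II]. So it suffices, for (a) and (b), to continue our formulas along the real axis in $s=\theta^2/2$. For $s=-2\omega^2$ we have $p^2=-\tan^2(\omega z)$ and $u^2=-\tan^2(\omega y)$.

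(a) The right side of (3.1) equals
$$\frac2\pi\arctan\Big(p^2\sqrt{\frac{1-u^2/p^2}{1-p^4}}\Big).$$
For $s>-\pi^2/(8z^2)$ it is real analytic, with absolute value less than $1$. The left side is $1-\mathbb Ee^{-sH}$. Hence $\mathbb E\exp(\pi^2H/(8z^2))\le2$.

(b) Put $w:=(p^2-u^2)/(1-p^2)=\cosh^2(\theta z/2)/\cosh^2(\theta y/2)-1$. For $s>-\pi^2/(2z^2)$, both $w$ and $w/\theta^2$ are analytic, with $w>-1$ and $w/\theta^2>0$. Therefore $\sqrt{w/\theta^2}\cdot\arctan(\sqrt w)/\sqrt w$ is analytic there.

(c) The event $\sigma_z>S$ says that $Z$, started at $0$, is killed before it exits. Its probability is $Gg_1(0)$. Thus
$$\mathbb Ee^{-\theta^2\sigma_z/2}=1-\tfrac2\pi\arctan\sinh(\theta z/2)\sim\tfrac4\pi e^{-\theta z/2},\qquad\theta\to\infty .$$
The claim follows from scaling and de Bruijn's Tauberian theorem [2, Theorem 4.12.9]. ∎

**Lemma 3.3.** *For $\varepsilon>0$ and $z>0$, $\ \sup_x\mathbb P_x(D(0,1)\ge z)\le c\,e^{-(1-\varepsilon)z^2/8}$.*

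**Proof.** Take $\delta$ small, and then $\eta$ small, so that with probability at least $1/2$ we have $D(0,\delta)\le1$ and $W$ hits both $\pm\eta$ before time $\delta$. For $|x|\le\eta$, the strong Markov property at the hitting time of $x$ gives
$$\mathbb P_x(D(0,1)\ge z)\le2\,\mathbb P(D(0,1+\delta)\ge z-1).$$
If $|x|>\eta$, then $Y$ moves by at most $1/\eta$ in $[0,1]$ before $|W|$ reaches $\eta$. Fact 2.4 now completes the proof. ∎

## 4. Probability estimates

**Lemma 4.1.** *Let $\phi$ be continuous and piecewise $C^1$ on $[0,y]$, with $\phi(0)=0$ and $\phi>0$ on $(0,y)$. Let $\chi:[0,t_0]\to[0,y]$ be the inverse of $u\mapsto\int_0^u\phi^2$. Fix $\varepsilon>0$. Let $\Gamma_n$ be the set of positive excursions such that*
$$|h_{nt}-\chi(t)|+|n^{-1}\mathbf e(nt)-\phi^2(\chi(t))|<\varepsilon,\qquad0\le t\le t_0,$$
*and, in case $\phi(y)=0$, also $|h-y|+|\zeta/n-t_0|<\varepsilon$. Then*
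$$\liminf_{n\to\infty}n^{-1}\log\nu(\Gamma_n)\ge-2\int_0^y\phi'^2 .$$

**Proof.** Suppose first that $\phi(y)=0$. By Fact 2.1, $X(u)=\frac h4|\beta(u/h)|^2$, where $\beta$ is a bridge of length $1$ independent of $h$. The excursion lies in $\Gamma_n$ if $h$ is close enough to $y$ and $\beta/\sqrt n$ is uniformly close enough to $v\mapsto(2y^{-1/2}\phi(yv),0,0,0)$. This path has action $2\int_0^y\phi'^2$, so Schilder's theorem applies.

If $\phi(y)>0$, extend $\phi$ linearly so that it vanishes at $y'$, and let $y'\to\infty$. ∎

For $0<a\le T$, let $\Gamma(T,a,z)$ be the set of excursions satisfying
$$T/z^2<\zeta\le3T/z^2,\qquad h_{t+a}-h_t\le z\sqrt a\quad\text{for all }t\le T .$$

**Lemma 4.2.** *For $\varepsilon>0$ there is $z_0\in(0,1)$ such that, for $z\le z_0$ and $0<a\le T$,*
$$\nu(\Gamma(T,a,z))\ge T^{-1/2}\exp\big(-(1+\varepsilon)\pi^2/(2z^2)\big).$$

**Proof.** By scaling, take $a=n:=z^{-2}$ and $T=rn$ with $r\ge1$. Fix $y<1$ close to $1$. Apply Lemma 4.1, with tolerance $\eta<(1-y)/2$, to
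$$\phi(u)=\sqrt{2/y}\,\sin(\pi u/(2y)).$$
Here $t_0=1$ and $2\int\phi'^2=\pi^2/(2y^2)$. Also $\chi$ is concave, so $\chi(t)\ge yt$.

At time $n$ the excursion is at height about $2n/y$. Require it to stay above $n/y$ for a further time $rn^2$, and then to end within another $rn^2$. By the Markov property and scaling, this has conditional probability at least $c/\sqrt r$.

Then $Tn<\zeta\le3Tn$. For $n\le t\le T$ we have $h_{t+n}-h_t\le y$. For $t\le n$,
$$h_{t+n}-h_t\le(y+\eta)-(yt/n-\eta)+yt/n<1 .$$
Since $r\le T$, the bound follows. ∎

We record some properties of $\kappa_1$. The left side of (1.2) is decreasing in $\mu$ and positive at $\mu=\pi$. Hence
$$\pi/4<\omega_r<\pi<\mu_r<\pi/r .$$
It follows that $\kappa_1(b)=\pi^2/2$ for $b\ge1/5$, that is, for $\rho\le5/6$. Also $\kappa_1(0)=\pi^2/8$. On $[0,1]$, $\kappa_1$ is an infimum of non-decreasing affine functions. It is therefore non-decreasing and continuous.

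Let $Q_r$ equal $\mu_r^2$ on $[0,r]$ and $\omega_r^2$ on $(r,1]$. By (1.2), the function $\sin(\mu_ru)$ on $[0,r]$ and a multiple of $\sin(\omega_r(1-u))$ on $[r,1]$ join to form a $C^1$ function $\phi_r$. It is positive on $(0,1)$, vanishes at both ends, and solves $-\phi_r''=Q_r\phi_r$. So it is a ground state:
$$\int_0^1Q_r\phi^2\le\int_0^1\phi'^2\quad\text{for }\phi\in H^1_0(0,1),\ \text{with equality for }\phi_r.\tag{4.1}$$

**Lemma 4.3.** *For $0\le b<\infty$, $\ \lim_{z\to0}z^2\log\mathbb P(I(1+b,1)\le z)=-\kappa_1(b)$.*

**Proof.** By scaling, we study the event $\{I((1+b)n,n)\le1\}$ as $n\to\infty$.

*Upper bound.* The case $b=0$ is Lemma 3.2(a). By monotonicity in $b$, we may then assume $0<b<1$.

If $m,M$ are the extremes of $Y$ on $[0,bn]$, our event forces $M-m\le1$ and $M-1\le Y\le m+1$ on $[0,n]$. Round $m$ and $M$ strictly outwards to the grid $\delta\mathbb Z$, which gives finitely many possibilities. Rescale space by $1+3\delta$, and let $\delta\to0$ at the end. It thus suffices to bound, for fixed $m<0<M$ with $r:=M-m<1$, the probability of
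$$A:=\{m<Y<M\text{ on }[0,bn],\quad M-1<Y<m+1\text{ on }[0,n]\}.$$

Put $\mu=(1-\varepsilon)\mu_r$ and $\omega=(1-\varepsilon)\omega_r$. Let $u\le bn$, and let $d(u)$ be the first zero after $u$. If $A$ occurs and $d(u)\ge n$, then $Y$ is monotone on $[u,n]$. It then stays in $(m,m+1)$ or in $(M-1,M)$ throughout $[0,n]$. If $d(u)<n$, we apply Lemma 3.2(a) at time $d(u)$ to an interval of length $2-r$. Altogether,
$$\mathbb P(A)\le4e^{-\pi^2n/2}+2e^{-2\omega^2(n-u)}q(u),\tag{4.2}$$
where
$$q(u):=\mathbb E\big[e^{2\omega^2(d(u)-u)};\ m<Y<M\text{ on }[0,u],\ M-1<Y(d(u))<m+1\big].$$

On the event defining $q(u)$, the excursion straddling $u$ has $h\le1$, and it has used at most $r$ of this amount by time $u$. Let $H$ be the exit time of $Y$ from $(m,M)$. Since $\mu>\omega$, the compensation formula gives
$$\int_0^\infty e^{2\mu^2u}q(u)\,du\le\mathbb E\int_0^He^{2\mu^2t}\,dL(t)\cdot\nu\Big(\zeta\,e^{2(1-\varepsilon)^2\int_0^1Q_rX};\,h\le1\Big).\tag{4.3}$$
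The first factor is finite by Lemma 3.2(b), because $\mu<\pi/r$.

For the second factor, (4.1) implies that $\mathbb E\exp(\frac\lambda2\int Q_r|\beta|^2)<\infty$ for $\lambda<1$ when $\beta$ is a bridge of length $1$. Such a bridge is the sum of a bridge of length $y\le1$, extended by zero, and an independent centred Gaussian process. By Jensen's inequality, the same bound holds uniformly over lengths $y\le1$. By Fact 2.1 and Hölder's inequality, the conditional expectation of the integrand given $h=y$ is at most $cy^2$. This is integrable against $dy/y^2$ on $(0,1]$.

So (4.3) is finite, and some $u\in[bn-1,bn]$ satisfies $q(u)\le ce^{-2\mu^2bn}$. Insert this in (4.2) and let $\varepsilon\to0$.

*Lower bound.* Lemma 4.2 and Fact 2.6 give the exponent $\pi^2/2$ for every $b$. The case $b=0$ follows from the cases $b>0$ by monotonicity and the continuity of $\kappa_1$. So let $0<b<1/5$, and let $r$ satisfy
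$$E:=2b\mu_r^2+2(1-b)\omega_r^2<\pi^2/2 .$$
Normalize $\phi=\phi_r$ by $\int_0^r\phi^2=b$, and put $g:=\int_0^1\phi^2>b$. By (4.1) and Wirtinger's inequality,
$$E=2\int_0^1\phi'^2+2\omega_r^2(1-g)\ge2\omega_r^2+2(\pi^2-\omega_r^2)g .$$
As $\omega_r>\pi/4$, this forces $g<1/5$. Moreover,
$$\max\phi^2\le\tfrac14\int_0^1\phi'^2<\frac{\pi^2}{16}<\frac45<B^2:=\frac{2(1-g)}{2-r}.\tag{4.4}$$

Apply Fact 2.6 to the following three excursions:

1. a positive one following $\phi$, in the sense of Lemma 4.1;
2. a negative one with $1<\zeta<2$ and $|h-(2-r)|<\varepsilon$;
3. a positive one following $u\mapsto B\sin(\omega_r\min(u,2-r))$, $0\le u\le4$.

The third profile has action $2\omega_r^2(1-g)$. So the resulting event has probability at least $e^{-(E+o(1))n}$.

On this event $Y(nt)$ follows the path $f$ described below, with errors in time and space that vanish with $\varepsilon$.

- On $[0,g]$, $f=\chi$ increases from $0$ to $1$, with $f(b)=r$.
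- At time $g>b$, $f$ drops to $r-1$.
- It then increases to $f(1)=1$, and continues with slope $B^{-2}$.

By (4.4), $f(t)\ge t/B^2$ on $[0,b]$. Hence, for $t\le b$ and $t\le t'\le t+1$,
$$f(t)-1\le r-1\le f(t')\le1+t/B^2\le f(t)+1 .$$
Thus $I((1+b)n,n)$ is at most $1$ plus an error that vanishes with $\varepsilon$. Scaling removes this error. ∎

**Lemma 4.4.** *Let $\varepsilon>0$. Uniformly in $t\ge4$,*
$$\sqrt t\;\mathbb P(I(t,1)\le z)\le\begin{cases}\exp\big(-(1-\varepsilon)\pi^2/(2z^2)\big)&\text{for small }z,\\[2pt] \exp\big((1+\varepsilon)z^2/8\big)&\text{for large }z.\end{cases}$$

**Proof.** Let $\eta_0=0$, and let $\eta_i$ be the first zero after $\eta_{i-1}+2$. Put $A:=\{I(2,1)\le z\}$ and $q:=\mathbb P(A)$. Let $N$ be the first $i$ for which $A$ fails for the path restarted at $\eta_{i-1}$.

If $I(t,1)\le z$, then $\eta_{N-1}>t-2\ge t/2$. Hence
$$\mathbb P(I(t,1)\le z)\le\mathbb E\sum_{i<N}\min\Big(1,\frac{2(\eta_i-\eta_{i-1})}t\Big)=\frac{\mathbb E[\min(1,2\eta_1/t);A]}{1-q}.$$
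Given the path up to time $2$, the probability that $\eta_1-2>s$ is at most $|W(2)|/\sqrt s$. By Hölder's inequality, for any $\delta>0$ the numerator is therefore at most
$$ct^{-1/2}\,\mathbb E[1+|W(2)|;A]\le c\,t^{-1/2}q^{1-\delta}.$$
For small $z$, use Lemma 4.3 with $b=1$. For large $z$, use $1-q\ge\mathbb P(Y(1)>z)$ and Fact 2.4. ∎

**Lemma 4.5.** *For $0\le b<\infty$, $\ \lim_{z\to0}z^2\log\mathbb P(J(1+b,1)\le z)=-\kappa_2(b)$.*

**Proof.** We again use windows of length $n$ and threshold $1$.

*Upper bound.* Fix $t\le bn$. By Markov's inequality and the first formula in (2.2), the probability that $D(t,n)<1$ and $[t,t+n]$ contains no zero is at most
$$e^{-2\omega^2n}\,\mathbb Ee^{2|W(t)|\omega\tan\omega}\le2\exp\big(-2\omega^2(1-b\tan^2\omega)n\big).$$
If the window contains a zero, apply Lemma 3.2(a) at the first one, and then the second formula in (2.2) with $\omega=\pi/4$. This part contributes at most $2e^{-\pi^2n/8}$. Thus
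$$\mathbb P(D(t,n)<1)\le4e^{-\kappa_2(b)n}.$$

For $t\le t'\le t+n^{-2}$ we have $D(t,n)\le D(t',n)+D(t,n^{-2})$. A union bound over a grid of mesh $n^{-2}$, together with Lemma 3.3, gives
$$\mathbb P\big(J((1+b)n,n)<1-\varepsilon\big)\le(bn^3+1)\big(4e^{-\kappa_2(b)n}+ce^{-\varepsilon^2n^2/9}\big).$$
Now rescale and let $\varepsilon\to0$.

*Lower bound.* The window starting at $0$ gives the exponent $\pi^2/8$, by Lemma 4.3. For $b>0$, the supremum in $\kappa_2(b)$ is attained at a point $\omega$ with
$$b\tan\omega\,(\tan\omega+\omega\sec^2\omega)=1 .$$
Put $\phi(u):=A\cos(\omega(1-u))$ on $[0,1]$, where $A^2\cos^2\omega=2b\omega\tan\omega$. The last display says that $\int_0^1\phi^2=1$. Let $\chi$ be the inverse of $u\mapsto\int_0^u\phi^2$. Define the continuous path
$$x(t):=2t\omega\tan\omega\quad(0\le t\le b),\qquad x(b+t):=\phi^2(\chi(t))\quad(0\le t\le1).$$
Then $\int_b^{b+1}dt/x=1$. Integration by parts gives
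$$\frac12\int_0^{b+1}x'^2=2b\omega^2\tan^2\omega+2\int_0^1\phi'^2=2\omega^2(1-b\tan^2\omega).$$
Since $x$ is bounded away from zero on $[b,b+1]$, Schilder's theorem for $W(n\,\cdot)/n$ finishes the proof. ∎

The remaining lemmas deal with large values of $J$.

**Lemma 4.6.** *Let $a\le6^{-3}$ and $t\ge1$. Outside an event of $\mathbb P_x$-probability at most $c(t/a)\exp(-a^{-1/3}/3)$, uniformly in $x$, every window $[s,s+a]\subset[0,t]$ containing a zero of $W$ satisfies $D(s,a)\ge a$.*

**Proof.** By Fact 2.5 we may assume that $|W|\le a^{1/3}$ on each such window. By Lemma 3.2(a) we may also assume that $D(d,a/3)\ge2a$ whenever $d$ is the first zero after a point of $\frac a3\mathbb Z\cap[0,t]$.

If the middle third of the window has no zero, then $Y$ changes there by at least $a^{2/3}/3\ge2a$. Otherwise the window contains one of the intervals $[d,d+a/3]$. In both cases $Y$ oscillates by at least $2a$ on the window. ∎

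**Lemma 4.7.** *Let $t\to\infty$ and $z^2t\to\infty$. Both $\log\mathbb P(J(t,1)\ge z)$ and $\log\sup_x\mathbb P_x(J(t,1)\ge z)$ are asymptotic to $-\pi^2z^2t/8$ if $z\to0$, and to $-z^2t/8$ if $z\to\infty$.*

**Proof.** *The case $z\to0$.* After scaling, the event is $\{J(t',a)\ge a\}$ with $a=z^2\to0$ and $t'=z^2t\to\infty$. Divide time into blocks of a fixed length $K$. We let $K\to\infty$ at the end.

On our event, $W$ meets $[-1,1]$ in every window. By Fact 2.5, for small $a$ and any starting point, this happens throughout a block with probability at most $2\exp(-\pi^2K/(8(1+\varepsilon)^2))$. The Markov property gives the upper bound.

For the lower bound, require in each block that:

- $|W|<1$ throughout, and $W$ ends in $[\frac14,\frac12]$;
- $W$ oscillates by less than $1/4$ on every window;
- the conclusion of Lemma 4.6 holds.

For small $a$ and starting points in $[0,\frac12]$, this has probability at least $ce^{-\pi^2K/8}$, with $c$ independent of $K$. A window containing a zero then lies within one block, so it has $D\ge a$. Any other window has $D\ge a$ because $|W|<1$.

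*The case $z\to\infty$.* The upper bound follows by applying Lemma 3.3 to $\lfloor t\rfloor$ disjoint windows.

For the lower bound, fix an integer $j$. Call a step the path up to time $\sigma_{z/j}$, and restart after each step. Require each of the first $\lceil(j+2)t\rceil$ steps to end with a positive increment of $Y$ and to have duration in $[\frac1{j+2},\frac1{j+1}]$. By Lemma 3.2(c), each step does so with probability
$$\exp\Big(-(1+o(1))\frac{(j+1)z^2}{8j^2}\Big).$$
A window in $[0,t]$ contains the end of the step in which it starts, and $Y$ is at its running maximum there. It also contains the next $j$ steps. Hence $J(t,1)\ge z$. Now let $j\to\infty$. ∎

As for the exit times studied by Lachal and Simon [14], the limit defining $\Lambda$ exists by submultiplicativity. Indeed, put
$$\xi:=\inf\{t\ge1:D(t-1,1)<z\},\qquad p(t):=\sup_x\mathbb P_x(\xi>t).$$
Then $p(t+s)\le p(t)p(s)$, and $\{\xi>t\}\subset\{J(t,1)\ge z\}\subset\{\xi\ge t\}$. So $\Lambda(z)$ exists and
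$$p(t)\ge e^{-\Lambda(z)t}.\tag{4.5}$$
Lemma 4.7, with $t$ growing sufficiently fast, gives
$$\Lambda(z)\sim\pi^2z^2/8\quad(z\to0),\qquad\Lambda(z)\sim z^2/8\quad(z\to\infty).\tag{4.6}$$
By monotonicity, $0<\Lambda(z)<\infty$ for all $z>0$.

The next proof is in the spirit of Kesten's pattern theorem [12].

**Lemma 4.8.** *If $0<z'<z$, then $\liminf_{t\to\infty}t^{-1}\log\mathbb P(J(t,1)\ge z')>-\Lambda(z)$. In particular, $\Lambda$ is strictly increasing.*

**Proof.** Write $\Lambda=\Lambda(z)$ and $\varepsilon=(z-z')/3$. Put $m(s):=\sup_x\mathbb E_xe^{s\xi}$, which is finite for $s<\Lambda$.

*Step 1: $m(s)\to\infty$ as $s\uparrow\Lambda$.* Otherwise $m:=m(\Lambda)<\infty$. Then, for $u\le t$,
$$\mathbb P_x(\xi>t)\le\mathbb P_x(\xi>u)\,m\,e^{-\Lambda(t-u)}.$$
Integrating over $u\in[0,t]$ gives $tp(t)\le m^2e^{-\Lambda t}/\Lambda$. This contradicts (4.5).

*Step 2: runs.* Call a time interval regular if $W$ oscillates on it by at most $R$, and $Y$ oscillates by at most $\varepsilon$ on each subinterval of length $\delta$. Given $\eta>0$, Lemma 3.3 allows us to choose $R$ and $\delta<1/2$ so that $\sup_x\mathbb P_x([0,2]\text{ is irregular})\le\eta$.

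For $\Lambda/2\le s<\Lambda$, the Markov property gives
$$\mathbb E_x[e^{s\xi};[0,2]\text{ irregular}]\le\eta e^{2s}m(s),$$
$$\mathbb E_x[e^{s\xi};\xi>2,\ [\xi-1,\xi]\text{ irregular}]\le\sum_{j\ge0}e^{s(j+2)}\mathbb P_x(\xi>j)\,\eta\le\frac{\eta e^{2s}m(s)}{1-e^{-s}}.$$
Fix $\eta$ so small that the two bounds add up to at most $m(s)/2$ for all these $s$.

Let $A$ be the event that $\xi>2$, both $[0,2]$ and $[\xi-1,\xi]$ are regular, and $\max_{[0,1]}Y\ge z$. If $\xi>2$, then $D(0,1)\ge z$. So, by symmetry and Step 1,
$$\sup_x\mathbb E_x[e^{s\xi};A]\ge\tfrac12\big(m(s)/2-e^{2\Lambda}\big)\to\infty,\qquad s\uparrow\Lambda.\tag{4.7}$$
We call the path on $[0,\xi]$ a run when $A$ occurs. In its first and last windows $W$ meets $[-1/z,1/z]$. Hence a run starts and ends in $[-R',R']$, where $R':=R+1/z$.

*Step 3: links.* Fix a large $K$. For $|x|,|y|\le R'$, a link from $y$ to $x$ consists of three stages, each lasting at most $\delta/3$:

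1. $W$ goes from $y$ to $0$, while $Y$ moves by at most $K$;
2. the restarted path reaches time $\sigma_{2K+2z}$, with a positive increment of $Y$;
3. $W$ goes from $0$ to $x$, while $Y$ moves by at most $\varepsilon$.

Each stage has positive probability. For the second this follows from Lemma 3.2(c), and for the third from Facts 2.1 and 2.6. The first and third stages are least likely when $|y|=R'$ and $|x|=R'$, respectively. So a link has probability at least some $c_0>0$, independent of $x$, $y$ and $s$. During a link, $Y$ oscillates by at least $2z$, and it ends within $2\varepsilon$ of its maximum.

Suppose that links and runs alternate. We claim that every window has $D\ge z'$. Measure time from the beginning of a run.

- A window starting in $[0,\xi-1]$ has $D\ge z$.
- A window starting in $[\xi-1,\xi-1+\delta]$ has $D\ge z-\varepsilon$, by regularity.
- A window starting in $[\xi-1+\delta,\xi]$ contains the following link, so it has $D\ge z$.
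- A window starting in a link contains the first $1-\delta$ time units of the next run. During these $Y$ rises by at least $z-\varepsilon$, so $D\ge z-3\varepsilon=z'$.

*Step 4: renewal.* By (4.7), choose $s<\Lambda$ and $x$ with $c_0\mathbb E_x[e^{s\xi};A]>1$. A cycle is a run from $x$ followed by a link back to $x$. Let $Q$ be the defective law of its duration. Then $\int e^{su}Q(du)>1$, so there are $K'<\infty$ and $s'\in[0,s)$ with
$$\int_0^{K'}e^{s'u}Q(du)=1 .$$
Under this tilted law, cycles of length at most $K'$ succeed forever. Undoing the tilt at the first cycle that ends after time $t$, we see that successful cycles cover $[0,t]$ with probability at least $e^{-s'(t+K')}$. Starting with a link from $0$ to $x$, we obtain
$$\mathbb P(J(t,1)\ge z')\ge c_0e^{-s'(t+K')}.$$
Since $s'<\Lambda$, the lemma follows. ∎

By Lemma 4.8 and (4.6), $\Psi$ is positive and continuous, and it satisfies (1.3). In particular,
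$$\sup_{\gamma>0}|\Psi(q\gamma)/\Psi(\gamma)-1|\to0\qquad\text{as }q\to1.\tag{4.8}$$

**Lemma 4.9.** *For $0<\varepsilon<1$ there is $\delta>0$ such that, whenever $t$ and $N$ are both large,*
$$\mathbb P\big(J(t,1)\ge(1+\varepsilon)\Psi(N/t)\big)\le e^{-(1+\delta)N},$$
$$\mathbb P\big(J(t,1)\ge(1-\varepsilon)\Psi(N/t)\big)\ge e^{-(1-\delta)N}.$$

**Proof.** Arguing by contradiction and passing to subsequences, it suffices to find $\delta$ along sequences with $N/t\to\gamma\in[0,\infty]$. If $\gamma$ is $0$ or $\infty$, use Lemma 4.7 and (1.3). Otherwise,
$$\Lambda((1-\varepsilon/2)\Psi(\gamma))\le\gamma<\Lambda((1+\varepsilon/2)\Psi(\gamma)).$$
The first bound then follows from the definition of $\Lambda$, and the second from Lemma 4.8. ∎

## 5. Proof of Theorem 1.1

Under (1.1), $T-a_T$ is non-decreasing, and hence so is $I(T,a_T)$. For $q>1$ write
$$T_k=q^k,\quad\bar a_k=a_{T_k},\quad w_k=\sqrt{\bar a_k/T_k},\quad U_k=U(T_k),\quad V_k=V(T_k).$$
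We have $\bar a_{k+1}\le q\bar a_k$ and $U_{k+1}\le U_k+\log q$. Monotonicity of $a_T$ gives
$$V(T)\ge2\sqrt{a_T/T}.\tag{5.1}$$
When $V$ is finite, this says $-V'(T)\le V(T)/(2T)$, so $V_{k+1}\ge q^{-1/2}V_k$.

Now $w_k$ is comparable to $U_{k+1}-U_k$. Comparison with $\int U^{-p}\,dU$ and $\int V^{-p}\,|dV|$ shows that
$$\begin{aligned}&\text{in case (i),}&&\textstyle\sum w_kU_k^{-p}<\infty\iff p>1;\\&\text{in case (ii),}&&\textstyle\sum w_kV_k^{-p}<\infty\iff p<1.\end{aligned}\tag{5.2}$$

*Lower bounds.* Suppose $\rho=0$, which is automatic in case (ii). Put
$$z_k=(1-\varepsilon)\frac{\pi}{\sqrt{2\log U_k}}\ \text{ in case (i)},\qquad z_k=(1-\varepsilon)\sqrt{8\log(1/V_k)}\ \text{ in case (ii)}.$$
By Lemma 4.4 and (5.2),
$$\sum_k\mathbb P\big(I(T_k,\bar a_k)\le z_k\sqrt{\bar a_k}\big)<\infty.\tag{5.3}$$

If $\rho>0$, then $\log U_k\sim\log k$ and $T_k/\bar a_k\to1+b$. By Lemma 4.3 and the continuity of $\kappa_1$, (5.3) holds with $z_k=(1-\varepsilon)\sqrt{\kappa_1(b)/\log U_k}$.

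In all cases, apply the Borel–Cantelli lemma, interpolate by monotonicity, and let $q\downarrow1$ and $\varepsilon\downarrow0$.

*Upper bound for $\rho>0$.* We have $t_k/a_{t_k}\le1+b$ and $\log t_k=8k\log k$. By Lemma 4.3, the independent events
$$I^{(k)}(t_k,a_{t_k})\le(1+\varepsilon)\sqrt{\kappa_1(b)\,a_{t_k}/\log\log t_k}$$
have a divergent sum of probabilities. So infinitely many of them occur. Moreover,
$$I(t_k,a_{t_k})\le I^{(k)}(t_k,a_{t_k})+2\sup_{[0,d_{k-1}]}|Y|,$$
and the last term is negligible by Fact 2.7.

*Upper bounds for $\rho=0$.* Take $q=4$, and let $z_0$ be as in Lemma 4.2. Fix $\delta>0$ such that $\mathbb P(\sup_{\ell\le\delta}|C(\ell)|\le1/2)\ge3/4$. In case (i), put
$$z_k=\frac{(1+\varepsilon)\pi}{\sqrt{2\log U_k}},\qquad u_k=\varepsilon z_k\sqrt{\bar a_k},\qquad\ell_k=\delta u_k .$$
In case (ii), put
$$z_k=z_0,\qquad u_k=(1+\varepsilon)\sqrt{8\bar a_k\log(1/V_k)},\qquad\ell_k=\frac{\sqrt{\bar a_k}}{2V_k}.$$

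Since $z_k$ is non-increasing, the sets $\Gamma_k:=\Gamma(T_k,\bar a_k,z_k)$ have disjoint ranges of lifetimes. Let $E_k$ be the event that an excursion in $\Gamma_k$ occurs before local time $\ell_k$. These events are therefore independent.

For large $k$, Lemma 4.2 shows that $\ell_k\nu(\Gamma_k)$ is at least $cw_k/U_k$ in case (i), and at least $cw_k/V_k$ in case (ii). Also $\nu(\Gamma_k)\le T_k^{-1/2}$. Using (5.2), and (5.1) in case (ii), we get
$$\sum_k\ell_k\nu(\Gamma_k)=\infty,\qquad\ell_k\nu(\Gamma_k)\le1/4\ \text{ for large }k.\tag{5.4}$$

Let $B_k(\ell)$ be the event that $|Y(t)-Y(t')|\le u_k$ for all $t,t'\le\tau_{\ell-}$ with $|t-t'|\le\bar a_k$. For large $k$,
$$\mathbb P(B_k(\ell_k))\ge3/4.\tag{5.5}$$
In case (i) this follows from the choice of $\delta$ and Cauchy scaling. In case (ii), choose $K$ so that $\tau_{\ell_k}\le K\bar a_k/V_k^2$ with probability at least $7/8$. Fact 2.4 shows that
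$$\mathbb P\big(I(K\bar a_k/V_k^2+\bar a_k,\ \bar a_k)>u_k\big)\to0,$$
and (5.5) follows.

Let $E_k'$ be the event that the first excursion in $\Gamma_k$ occurs at a local time $\ell\le\ell_k$ for which $B_k(\ell)$ holds. By the compensation formula, (5.4) and (5.5),
$$\mathbb P(E_k')=\nu(\Gamma_k)\int_0^{\ell_k}\mathbb P\big(B_k(\ell),\text{ no excursion in }\Gamma_k\text{ before }\ell\big)\,d\ell\ge\tfrac12\ell_k\nu(\Gamma_k)\ge\tfrac12\mathbb P(E_k).$$
Hence $\sum\mathbb P(E_k')=\infty$, and $\mathbb P(E_j'\cap E_k')\le4\mathbb P(E_j')\mathbb P(E_k')$ for large $j\ne k$. The Kochen–Stone lemma [13] gives $\mathbb P(E_k'\text{ i.o.})\ge1/4$.

On $E_k'$ the excursion in $\Gamma_k$ lasts beyond time $T_k$, so
$$I(T_k,\bar a_k)\le u_k+z_k\sqrt{\bar a_k}.$$
With probability at least $1/4$, the liminf is therefore at most $(1+\varepsilon)^2\pi/\sqrt2$ in case (i), and at most $(1+\varepsilon)\sqrt8$ in case (ii).

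Finally, both normalizing functions tend to infinity. In case (i) this is because $U(T)\le2\sqrt{a_T}$. A finite permutation of the i.i.d. pieces of $W$ between the times $\tau_0,\tau_1,\tau_2,\dots$ changes $Y$ only on a bounded interval. By the Hewitt–Savage law, the liminf is constant. Letting $\varepsilon\downarrow0$ completes the proof. ∎

## 6. Proof of Theorem 1.2(i)

The quantity $J(T,a)$ is non-increasing in $T$ and non-decreasing in $a$, and $\kappa_2$ is continuous. We keep the notation of Section 5.

For $T_k\le T\le T_{k+1}$ we have $J(T,a_T)\ge J(T_{k+1},\bar a_k)$, and $T_{k+1}/\bar a_k\le q/\rho$. By Lemma 4.5 and the Borel–Cantelli lemma, almost surely for large $k$,
$$J(T_{k+1},\bar a_k)\ge(1-\varepsilon)\sqrt{\kappa_2(q/\rho-1)\,\bar a_k/\log\log T_k}.$$
Letting $q\downarrow1$ and $\varepsilon\downarrow0$ gives $K_4\ge\sqrt{\kappa_2(b)/\rho}$.

If $\rho=1$, then $J=I$, and the reverse inequality is contained in Theorem 1.1. Otherwise take $\rho<\rho'<1$. By Lemma 4.5 and independence, almost surely for infinitely many $k$,
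$$J^{(k)}(t_k,\rho't_k)\le(1+\varepsilon)\sqrt{\kappa_2(1/\rho'-1)\,\rho't_k/\log\log t_k}.$$
For $T=d_{k-1}+t_k$, Fact 2.7 gives $T\sim t_k$. So eventually $a_T\le\rho't_k$, and $J(T,a_T)\le J^{(k)}(t_k,\rho't_k)$. Let $\rho'\downarrow\rho$ and $\varepsilon\downarrow0$. ∎

## 7. Proof of Theorem 1.2(ii)

**Part (iia).** The properties of $\Psi$ were established after Lemma 4.8. Put $\psi(T):=\sqrt{a_T}\,\Psi(\gamma_T)$.

*Upper bound.* For large $k$ and $T_k\le T\le T_{k+1}$ we have $J(T,a_T)\le J(T_k,q\bar a_k)$. Apply Lemma 4.9 with $t=T_k/(q\bar a_k)$ and $N=\log\log T_k$. By the Borel–Cantelli lemma, almost surely for large $k$,
$$J(T_k,q\bar a_k)\le(1+\varepsilon)\sqrt{q\bar a_k}\,\Psi(q\gamma_{T_k}).$$
Since $a_T\ge\bar a_k$ and $\gamma_T\ge\gamma_{T_k}/q$, (4.8) shows that the limsup is at most $1$.

*Lower bound.* Write $a=a_{t_k}$, $\gamma=\gamma_{t_k}$, and
$$a':=(1-\varepsilon)a,\qquad M:=(1+\varepsilon)\pi\sqrt{\frac{t_k}{8\log\log t_k}}.$$
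Define
$$E_k:=\begin{cases}\big\{J^{(k)}(t_k,a')\ge(1-\varepsilon)\sqrt{a'}\,\Psi((1-\varepsilon)\gamma)\big\}&\text{if }\gamma\ge1/k,\\[3pt]\big\{\sup_{[0,t_k]}|W^{(k)}|\le M\big\}&\text{if }\gamma<1/k.\end{cases}$$
These events are independent. By Lemma 4.9 and Fact 2.5, $\mathbb P(E_k)\ge c(\log t_k)^{-1+\delta}$ for some $\delta>0$. So infinitely many of them occur. Consider a large $k$ for which $E_k$ occurs.

Suppose $\gamma\ge1/k$. By (1.3), $\psi(t_k)\ge c\gamma\sqrt{t_k/\log\log t_k}$. Fact 2.7 then gives $d_{k-1}=o(a)$ and $\sup_{[0,d_{k-1}]}|Y|=o(\psi(t_k))$. A window of length $a$ starting before $d_{k-1}$ contains $[d_{k-1},d_{k-1}+a']$. Therefore
$$J(t_k,a)\ge J^{(k)}(t_k,a')-o(\psi(t_k))\ge(1-\varepsilon)\sqrt{a'}\,\Psi((1-\varepsilon)\gamma)-o(\psi(t_k)).$$

Suppose $\gamma<1/k$. By Fact 2.7, $|W|\le M$ on all of $[0,t_k]$. So windows without zeros have $D\ge a/M$. For the other windows, apply Lemma 4.6 with $M$ as the unit of space. The window length becomes $a/M^2=O(1/k)$ and the time horizon becomes $O(\log k)$. The exceptional probabilities are thus summable over these $k$. Hence, almost surely for large such $k$, by (1.3),
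$$J(t_k,a)\ge\frac aM=\frac{\sqrt{8a\gamma}}{(1+\varepsilon)\pi}\sim\frac{\psi(t_k)}{1+\varepsilon}.$$

In both cases, letting $\varepsilon\downarrow0$ and using (4.8) shows that the limsup is at least $1$.

**Part (iib).** By Theorem A and equicontinuity, the limsup equals
$$\max_{f\in\mathcal S}\ \min_{0\le t\le1-\rho}\ \max_{0\le s\le\rho}|f(t+s)-f(t)|.\tag{7.1}$$
Write $1=j\rho+r$ with $0\le r<\rho$. Let $w$ be the $\rho$-periodic function equal to $1/(j+1)$ on $[0,r)$ and to $1/j$ on $[r,\rho)$. Almost everywhere on $[0,1]$,
$$w=\sum_{i=0}^{j-1}\Big(\frac{j-i}{j(j+1)}\mathbf 1_{[i\rho,\,(i+1)\rho]}+\frac{i+1}{j(j+1)}\mathbf 1_{[i\rho+r,\,(i+1)\rho+r]}\Big).$$
This is a convex combination of indicators of windows. So for $f\in\mathcal S$, the minimum in (7.1) is at most $\int_0^1w|f'|\le\|w\|_2$, where
$$\|w\|_2^2=\frac r{j+1}+\frac{\rho-r}j=\frac{(2j+1)\rho-1}{j(j+1)}.$$
For $f'=w/\|w\|_2$, the increment over every window equals $\|w\|_2$. Hence (7.1) equals $\|w\|_2$. ∎

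## References

[1] Biane, P. and Yor, M.: Valeurs principales associées aux temps locaux browniens. *Bull. Sci. Math.* **111** (1987), 23–101.

[2] Bingham, N.H., Goldie, C.M. and Teugels, J.L.: *Regular Variation.* Cambridge University Press, 1987.

[3] Blumenthal, R.M., Getoor, R.K. and Ray, D.B.: On the distribution of first hits for the symmetric stable processes. *Trans. Amer. Math. Soc.* **99** (1961), 540–554.

[4] Caballero, M.E. and Chaumont, L.: Conditioned stable Lévy processes and the Lamperti representation. *J. Appl. Probab.* **43** (2006), 967–983.

[5] Csáki, E., Csörgő, M., Földes, A. and Shi, Z.: Increment sizes of the principal value of Brownian local time. *Probab. Th. Rel. Fields* **117** (2000), 515–531.

[6] Csáki, E., Földes, A. and Shi, Z.: A joint functional law for the Wiener process and principal value. *Studia Sci. Math. Hungar.* **40** (2003), 213–241.

[7] Csáki, E. and Hu, Y.: On the increments of the principal value of Brownian local time. *Electron. J. Probab.* **10** (2005), 925–947; arXiv:math/0501199.

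[8] Csáki, E. and Révész, P.: How big must be the increments of a Wiener process? *Acta Math. Acad. Sci. Hungar.* **33** (1979), 37–49.

[9] Csörgő, M. and Révész, P.: *Strong Approximations in Probability and Statistics.* Academic Press, New York, 1981.

[10] Hu, Y.: The laws of Chung and Hirsch for Cauchy's principal values related to Brownian local times. *Electron. J. Probab.* **5** (2000), Paper No. 10, 1–16.

[11] Hu, Y. and Shi, Z.: An iterated logarithm law for Cauchy's principal value of Brownian local times. In: *Exponential Functionals and Principal Values Related to Brownian Motion* (M. Yor, ed.), pp. 131–154. Madrid, 1997.

[12] Kesten, H.: On the number of self-avoiding walks. *J. Math. Phys.* **4** (1963), 960–969.

[13] Kochen, S. and Stone, C.: A note on the Borel–Cantelli lemma. *Illinois J. Math.* **8** (1964), 248–251.

[14] Lachal, A. and Simon, T.: Chung's law for homogeneous Brownian functionals. arXiv:0704.3519.

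[15] Pitman, J. and Yor, M.: A decomposition of Bessel bridges. *Z. Wahrsch. verw. Gebiete* **59** (1982), 425–457.

[16] Revuz, D. and Yor, M.: *Continuous Martingales and Brownian Motion.* Third ed. Springer, Berlin, 1999.

[17] Widder, D.V.: *The Laplace Transform.* Princeton University Press, 1941.
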